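\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, fullpage, enumerate}

\title{On $p$-adic interpolation of motivic Eisenstein classes in residue characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{recthm}{Reciprocity Law}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\Col}{Col}
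\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\EI}{\mathcal{EI}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\EK}{\mathrm{EK}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Zl}{\ZZ_{(p)}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Log}[1]{\mathcal{L}og^{(#1)}}
\newcommand{\prolim}{\varprojlim}
\newcommand{\isom}{\cong}
\numberwithin{equation}{subsection}

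\begin{document}

\begin{abstract}
Kings interpolated the \'etale realizations of the motivic Eisenstein classes of a commutative group scheme, for a prime $p$ invertible on the base. We prove the interpolation without this hypothesis and in motivic cohomology itself. For locally projective abelian schemes we also obtain it in syntomic cohomology, by a class on the finite flat $p$-power division schemes. A Coleman map takes this class to the Eisenstein--Kronecker classes of Kings and Sprang.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The aim of this paper is to remove from the $p$-adic interpolation of motivic Eisenstein classes the hypothesis that $p$ is invertible on the base. Under this hypothesis the interpolation was proved by Kings in \'etale cohomology, first for elliptic curves \cite{Ki15} and then for commutative group schemes \cite{Ki}. We show that it holds already in motivic cohomology, and also in residue characteristic $p$. For abelian schemes this gives an interpolation in syntomic cohomology over a whole integral model, with no ordinarity assumption.

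The behaviour at $p$ is what ties such classes to $p$-adic $L$-functions. For elliptic curves it is accessible because the interpolating class is made of Kato's units \cite{Ka}, which are functions on the integral model. As Kings points out, no such description was available in higher dimension.

We first recall his result. Let $\pi:G\to S$ be a smooth commutative group scheme with connected fibres of dimension $d$. Let $c$ be prime to $p$ and invertible on $S$, let $\alpha$ be a function of degree zero on $G[c]$, and let $t$ be an $N$-torsion section which avoids the support of $\alpha$. The polylogarithm of Huber and Kings \cite{HK} yields classes
\[
{}_\alpha\Eis^k_\mot(t)\in H^{2d-1}_\mot(S,\Sym^k\sH_\QQ(d)),
\]
where $\sH_\QQ$ is the first homology of $G/S$. For $p$ invertible on $S$, the main theorem of \cite{Ki} provides an \'etale cohomology class with coefficients in a sheaf of Iwasawa algebras whose $k$-th moment is $N^k$ times the $\QQ_p$-realization of ${}_\alpha\Eis^k_\mot(t)$.

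For arbitrary $p$ there is no $p$-adic Tate module on $S$, but there are still the schemes
\[
f_r:X_r:=[p^r]^{-1}(t)\to S
\]
of $p^r$-division points of $t$. In characteristic $p$ they are not reduced. We therefore work in two settings, both with coefficients in $\Zl$.
\begin{enumerate}[(I)]
\item $G$ is arbitrary, and we use the homotopy invariant motives of Spitzweck.
\item $G=A$ is an abelian scheme, projective Zariski locally on $S$, and we use the finer motivic cohomology of Elmanto--Morrow and Bouis. It detects nilpotents and maps to the syntomic cohomology of Bhatt and Lurie.
\end{enumerate}
The base $S$ is any separated scheme of finite type over $\ZZ$. In both settings we define motives $\Gamma_k(\sH)$, which are integral forms of $\Sym^k\sH_\QQ$, and moment maps
\[
\mom^k_N:H^{2d-1}(S,\Lambda(\sH\langle t\rangle)(d)):=\prolim_rH^{2d-1}(S,f_{r!}\ZZ/p^r(d))
\to\prolim_rH^{2d-1}(S,\Gamma_k(\sH)/p^r(d)).
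\]

\begin{mainthm}[see Theorem \ref{thm:main} and Propositions \ref{prop:rational}, \ref{prop:etale}]
In either setting, and whether or not $p$ is invertible on $S$, there are motivic cohomology classes
\[
{}_\alpha\EI(t)\in H^{2d-1}(S,\Lambda(\sH\langle t\rangle)(d)),\qquad
{}_\alpha\Eis^k_N(t)\in H^{2d-1}(S,\Gamma_k(\sH)(d))
\]
such that ${}_\alpha\Eis^k_N(t)$ maps to $N^k{}_\alpha\Eis^k_\mot(t)$ in rational motivic cohomology and, for all $k\ge0$,
\[
\mom^k_N({}_\alpha\EI(t))=\bigl({}_\alpha\Eis^k_N(t)\bmod p^r\bigr)_{r}.
\]
If $p$ is invertible on $S$, the \'etale realization of ${}_\alpha\EI(t)$ is the Eisenstein--Iwasawa class of Kings.
\end{mainthm}

The theorem of \cite{Ki} follows by taking \'etale realizations and inverting $p$. In setting (II) the result has a form without coefficient motives. There ${}_\alpha\EI(t)$ is a trace compatible system of classes $z_r\in H^{2d-1}(X_r,\ZZ/p^r(d))$, and in motivic as well as in syntomic cohomology
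\[
\Tr_{X_r/S}(z_r\cup\kappa_1\cup\dots\cup\kappa_k)\in H^{2d-1+k}((A^\vee)^k,\ZZ/p^r(d+k))
\]
is the reduction of the Eisenstein class. The $\kappa_i$ are Kummer classes of the Poincar\'e bundle (Corollary \ref{cor:syntomic}).

The nilpotents of $X_r$ carry further information. When $p$ is nilpotent on $S$ we define Coleman maps $\Col_s$ from $H^{2d-1}(S,\Lambda(\sH\langle t\rangle)(d))$ to the coherent cohomology of $X_s$ with coefficients in the completed Poincar\'e bundle.

\begin{recthm}[see Theorem \ref{thm:reciprocity}]
Up to a universal sign, $\Col_s({}_\alpha\EI(t))$ is the restriction to $X_s$ of the Eisenstein--Kronecker class which Kings and Sprang attach to $\alpha\circ[p^s]$.
\end{recthm}

This includes the classes equivariant under a free abelian group of automorphisms (Corollary \ref{cor:equivariant}), which are the source of the $p$-adic Hecke $L$-functions in \cite{KS}. So one class governs both the motivic Eisenstein classes and the Eisenstein--Kronecker classes. For $d=1$ this is the role played by elliptic units in the work of Coates--Wiles, Coleman \cite{Co} and Yager \cite{Ya}.

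Let us mention other related work. Bannai and Kings \cite{BK} describe the rational syntomic Eisenstein classes of elliptic curves on the ordinary locus by means of Katz's measure. Norm compatible classes on abelian schemes were constructed by Faltings \cite{Fa} in \'etale cohomology and by Kings and R\"ossler \cite{KR} in rational motivic cohomology. Sharifi and Venkatesh \cite{SV} use trace invariant motivic classes on $\Gm^2$ and on squares of elliptic curves. Shah \cite{Sh} proves distribution relations for the \'etale classes of \cite{Ki}.

The proof in \cite{Ki} uses that $[p]$ is \'etale and that the logarithm sheaf has a universal property. Neither is available to us. We single out the polylogarithm by its invariance under a trace operator, an idea of Beilinson--Levin \cite{BeLe} which is also the basis of \cite{HK}. Sections \ref{sec:homology}--\ref{sec:pol} carry this out over $\Zl$ in our two settings. The interpolation then comes from an explicit homotopy: modulo $p^r$, the action of $[p^r]$ on the logarithm factors through the augmentation (Proposition \ref{prop:factor}). Our Iwasawa modules and moment maps are modelled on those of \cite{Ki}.

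Two restrictions remain. As in \cite{Ki}, the auxiliary integer $c$ is prime to $p$. And we obtain the syntomic statements only for locally projective abelian schemes; for degenerating families we have the theorem in setting (I) only (see Remark \ref{rem:Gm}).

\section{Notations and set up}
\subsection{Two categories of motives}\label{sec:categories}
We fix a prime $p$. Unless we say otherwise, schemes are separated and of finite type over $\ZZ$. Nothing is lost by this, as our data descend from any noetherian base to such a scheme.

In setting (I), $\DD(X)$ is the category of modules over Spitzweck's motivic cohomology spectrum, localized at $p$. It is defined for all noetherian $X$ of finite dimension and has the six operations \cite{Sp,CD}. It is homotopy invariant and insensitive to nilpotents. An object vanishes if its pull-backs to all residue fields do \cite[Proposition B.3]{BH}. The rationalization of $\DD(X)$ is the category of motives used in \cite{HK}.

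In setting (II) we start from the category $\mathrm{MS}^{\mathrm{dbe}}_X$ of \cite{AS}. Its objects are the $\PP^1$-spectra on derived $X$-schemes almost of finite presentation which satisfy Nisnevich descent and excision for derived blow-ups. We let $\DD(X)$ be the category of modules over the oriented ring spectrum formed by the motivic complexes $\ZZ(n)^\mot$ of \cite{Bo1}, localized at $p$.

That these complexes form such a spectrum amounts to the projective bundle formula and the blow-up formula. Both are proved for schemes in \cite{Bo2}, and they extend to derived schemes as in \cite[\S2.1]{AS}. Indeed, $\ZZ(n)^\mot$ is by construction a finite limit of cdh sheaves and of terms given by Hodge filtered derived de Rham cohomology and syntomic cohomology. The latter satisfy both formulas on derived schemes (\cite[\S9]{BL}, see also \cite{Ta}). The cdh sheaves satisfy excision for derived blow-ups and depend only on the underlying classical scheme.

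In both settings $\DD(X)$ is a stable symmetric monoidal $\Zl$-linear category with all colimits and compact unit $\Zl$, and the vanishing of an object is Zariski local on $X$. We put $H^i(X,\sF):=\Hom(\Zl,\sF[i])$. The group $H^i(X,\Zl)$ is zero for $i<0$ and consists of the locally constant functions for $i=0$ \cite{BEM,Bo1}. We have adjoint functors $f^*,f_*$, and for smooth $f:Y\to X$ a left adjoint $f_\sharp$ of $f^*$ and the motive $M_X(Y):=f_\sharp\Zl$. In setting (II) these last two exist for every $f$, and we use $f_!$ only for proper $f$, where it means $f_*$. The functor $f_!$ commutes with base change; in (II) we use this only for Tor-independent squares.

The assignment $\Zl[Y]\mapsto M_X(Y)$ extends to a colimit preserving symmetric monoidal functor from complexes of presheaves of $\Zl$-modules on smooth $X$-schemes to $\DD(X)$. It commutes with pull-back and inverts Zariski local quasi-isomorphisms. We denote a complex and its image by the same letter. Quotients such as $\sF/p^r$ are always derived.

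\subsection{Trace maps}
Call $f:Y\to X$ \emph{admissible} if it is a local complete intersection of constant virtual relative dimension and factors through a closed immersion into a smooth $X$-scheme. In setting (II) we require this smooth scheme to be a projective bundle.

\begin{proposition}\label{prop:trace}
For admissible $f$ of virtual relative dimension $n$ there is a natural transformation $\Tr_f:f_!f^*\sF(n)[2n]\to\sF$ with the following properties.
\begin{enumerate}
\item It is compatible with Tor-independent base change.
\item $\Tr_{\id}=\id$, and $\Tr_{gf}=\Tr_g\circ g_!\Tr_f$ if $f$, $g$ and $gf$ are admissible.
\item Let $f:Y\to X$ be smooth of relative dimension $n$, and in setting (II) projective locally on $X$. Then $f_!f^*\sF(n)[2n]\isom M_X(Y)\otimes\sF$. For an admissible morphism $g$ between two such $X$-schemes, $\Tr_g$ corresponds to $M_X(g)\otimes\id$.
\end{enumerate}
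\end{proposition}
\begin{proof}
In setting (I) these are the traces given by the fundamental classes of \cite{DJK}.

In setting (II) one has $f_*f^*\sF=\underline{\Hom}(M_X(Y),\sF)$, so we need a map $\Zl(n)[2n]\to M_X(Y)$. For regular immersions this is Tang's Gysin map \cite{Ta}. It satisfies (1) and (2), and the class $\Tr_f(1)$ of the zero scheme of a regular section of a vector bundle is the top Chern class \cite[\S2.2]{AS}. For a projective bundle of relative dimension $n$ we take the coefficient of $h^n$ in the projective bundle formula, where $h=c_1(\cO(1))$. In general we compose the two.

As in \cite[\S5]{De} and \cite[\S2.3]{AS}, independence of the factorization and (2) follow from two facts. First, the traces of two morphisms to $X$ commute on the fibre product, both composites being the tensor product of the two maps. Second, the trace of a section of a projective bundle followed by that of the projection is the identity. This holds because the class of the section is a monic polynomial of degree $n$ in $h$.

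For (3), the class $\delta_Y$ of the diagonal is a pairing $M_X(Y)\otimes M_X(Y)\to\Zl(n)[2n]$. It defines a map $M_X(Y)\otimes\sF\to f_*f^*\sF(n)[2n]$. By Atiyah duality \cite[Theorem 1.1]{AHI} this is an isomorphism locally on $X$, hence globally. For $g:Y\to Y'$ the last assertion says that $\Tr_{\id\times g}(\delta_Y)=(g\times\id)^*\delta_{Y'}$. By (2) and (1) both sides are the class of the graph of $g$.
\end{proof}
By (1) and (2) traces are additive on disjoint unions. So for finite \'etale $f$ the trace of a locally constant function is its sum over geometric fibres.

\subsection{Realizations}\label{sec:realizations}
We use three comparison maps.

There is a map from cohomology in setting (II) to cohomology in setting (I), for coefficients in any complex of presheaves. For constant coefficients it is an isomorphism on smooth $\ZZ$-schemes \cite{BoKu,BEM}. It respects the traces of morphisms between smooth schemes over a common base, since in a homotopy invariant theory Tang's Gysin map of a smooth pair is the usual one.

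In setting (II) there is a map of oriented ring spectra to syntomic cohomology \cite{Bo1,BL}. By naturality it commutes with traces. On $\ZZ[1/p]$-schemes syntomic cohomology is \'etale cohomology.

If $p$ is invertible on $X$, there is in setting (I) the \'etale realization with values in $D(X_{\text{\'et}},\ZZ/p^r)$, which commutes with $f^*$, $f_!$, tensor products and traces \cite{CD2}. It sends a complex of presheaves $V$ to the \'etale sheafification of $V/p^r$, whenever this sheafification comes from the small \'etale site.

\subsection{Divided powers}\label{sec:gamma}
Let $R$ be $\Zl$ or $\ZZ/p^r$. For a complex $V$ of presheaves of $R$-modules with cohomology in degrees $\le1$ we put
\[
\Gamma_k(V):=L\Lambda_R^k(V[1])[-k].
\]
We need the following facts on derived exterior powers \cite[I.4 and V.4]{Il}. For $V$ flat and in degree $0$ this is the usual divided power. In particular $\Gamma_k(R)=R$, and a map $v:R\to V$ induces $v^{[k]}:R\to\Gamma_k(V)$. There is a natural map $\Gamma_k(V)\to V^{\otimes k}$ with $v^{[k]}\mapsto v^{\otimes k}$. The functor $\Gamma_k$ commutes with pull-back, sheafification and reduction modulo $p^r$, and it turns multiplication by $m$ into multiplication by $m^k$. Finally, a triangle $V'\to V\to R$ induces a functorial finite filtration of $\Gamma_k(V)$ with graded pieces $\Gamma_j(V')$ for $0\le j\le k$. The piece for $j=0$ is the quotient $\Gamma_k(R)$.

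\subsection{The geometric situation}\label{sec:geom}
Let $\pi:G\to S$ be a smooth commutative group scheme with connected fibres of dimension $d\ge1$ and unit section $e$. In setting (II) it is an abelian scheme, projective Zariski locally on $S$. In both settings $[m]:G\to G$ is admissible of virtual relative dimension $0$ for $m\ge1$.

Let $c>1$ be prime to $p$ and invertible on $S$, and fix a power $q>1$ of $p$ with $q\equiv1\bmod c$. Let $\alpha:G[c]\to\Zl$ be a locally constant function whose support $D$ is finite over $S$ and whose sum over each geometric fibre is zero. We put
\[
\alpha_r:=\alpha\circ[p^r]:G[c]\to\Zl
\]
and denote its support by $D_r$. Then $[p^r]:D_r\to D$ is an isomorphism of finite \'etale $S$-schemes. Finally, $t:S\to G\setminus D$ is a section killed by an integer $N\ge1$.

Let $\iota:D\to G$ be the inclusion and $j$ that of the complement. For $\sF\in\DD(G)$ let $\sF_D$ be the fibre of $\sF\to j_*j^*\sF$, and put
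\[
\Pol(D,\sF):=H^{2d-1}(S,\pi_!j_*j^*\sF(d)),\qquad \Res(D,\sF):=H^{2d}(S,\pi_!\sF_D(d)).
\]
If $\pi$ is proper, $\Pol(D,\sF)=H^{2d-1}(G\setminus D,\sF(d))$. We have an exact sequence
\begin{equation}\label{eq:loc}
H^{2d-1}(S,\pi_!\sF(d))\to\Pol(D,\sF)\xrightarrow{\res}\Res(D,\sF)\to H^{2d}(S,\pi_!\sF(d)),
\end{equation}
where the sign of $\res$ is chosen as in \cite{Ki}. As $j^*\iota_*=0$, the trace of $\iota$ lifts uniquely to $\sF_D$. This gives a cycle class map $\cl:H^0(D,\iota^*\sF)\to\Res(D,\sF)$. For a closed immersion $i:X\to G$ disjoint from $D$, the map $\sF\to i_*i^*\sF$ factors uniquely through $j_*j^*\sF$. This gives a restriction map
\[
i^*:\Pol(D,\sF)\to H^{2d-1}(S,(\pi i)_!i^*\sF(d)).
\]

\begin{lemma}\label{lem:push}
A morphism $\phi:[p^r]_!\sG\to\sF$ in $\DD(G)$ induces a map $\phi_*$ from the sequence \eqref{eq:loc} for $(D_r,\sG)$ to the one for $(D,\sF)$, compatibly with composition. Moreover:
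\begin{enumerate}
\item If $\phi=\Tr_{[p^r]}\circ[p^r]_!(s)$ with $s:\sG\to[p^r]^*\sF$, then $\phi_*\cl(v)=\cl(s(v))$. Here $D_r$ is identified with $D$ by $[p^r]$.
\item For $i$ as above and $i':[p^r]^{-1}(X)\to G$ one has $i^*\circ\phi_*=(i^*\phi)\circ i'^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j_r$ be the inclusion of $G\setminus D_r$. By base change $j^*[p^r]_!\sG_{D_r}=0$. So every map from $[p^r]_!\sG$ to an object in the image of $j_*$ extends uniquely to $[p^r]_!j_{r*}j_r^*\sG$. Hence $\phi$ extends uniquely to a morphism of the localization triangles, and we apply $\pi_!$. Assertion (1) follows from the naturality of traces and Proposition \ref{prop:trace}(2). The two sides of (2) are induced by maps $[p^r]_!j_{r*}j_r^*\sG\to i_*i^*\sF$. Both extend $[p^r]_!\sG\to\sF\to i_*i^*\sF$, so they agree.
\end{proof}

\section{The homology of $G$}\label{sec:homology}
\subsection{Nilpotence}
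For an $S$-scheme $T$ put $H_0(G/T):=H^0(T,M_T(G_T))$. The group law makes this a commutative ring, functorially in $T$. A point $x\in G(T)$ has a class $\langle x\rangle\in H_0(G/T)$, with $\langle x+y\rangle=\langle x\rangle\langle y\rangle$ and $\langle0\rangle=1$.

The following statement is modelled on Bloch's theorem for abelian varieties over algebraically closed fields \cite{Bl}. With rational coefficients it follows in setting (I) from \cite{DM,AHP}. The use of symmetric powers of a curve is borrowed from \cite{Vo}.

\begin{proposition}[Nilpotence]\label{prop:nil}
For every $x\in G(T)$ the element $1-\langle x\rangle$ is nilpotent.
\end{proposition}

We use Bertini's theorem in the following form. Let $Y$ be a smooth, geometrically connected, locally closed subvariety of dimension $\ge2$ of a projective space over a field, and let $a\neq b$ be rational points of $Y$. Then in every large degree there is a hypersurface section through $a$ and $b$ which is smooth and geometrically connected of codimension one. For infinite fields see \cite[\S6]{Jo}. For finite fields combine \cite[Theorem 1.2]{Po} with \cite[Theorem 1.1]{CP}.

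\begin{proof}
Consider the colimit of $M_T(G_T)$ along multiplication by $1-\langle x\rangle$. As the unit is compact, it vanishes if and only if $1-\langle x\rangle$ is nilpotent. Its formation commutes with pull-back. So in setting (I) we may assume that $T$ is the spectrum of a field $K$, and in setting (II) we may shrink $T$ around a given closed point.

\emph{Setting} (I). Apply Bertini's theorem repeatedly to $G\times\Aff^1$ and the points $a=(0,0)$, $b=(x,1)$. We get a smooth geometrically connected curve $C$, which we may take affine, and a map $C\to G$ with $a\mapsto0$ and $b\mapsto x$. Let $\overline C$ be the regular projective model and $\partial$ the reduced complement of $C$. For large $n$ there is $h\in H^0(\overline C,\cO(nb))$ which is $1$ on $\partial$ and has a simple zero at $a$. Let $s$ be the coordinate on $\Aff^1$. The section $(1-s)+sh$ of $\cO(nb)$ on $\overline C\times\Aff^1$ is $1$ on $\partial\times\Aff^1$. Its zero scheme $Z\subset C\times\Aff^1$ is therefore finite flat of degree $n$ over $\Aff^1$, with fibres
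\[
Z_0=nb,\qquad Z_1=a\sqcup Z'.
\]
It defines a map from $\Aff^1$ to the symmetric power $C^{(n)}$.

The addition $C^{(i)}\times C^{(n-i)}\to C^{(n)}$ is a finite flat local complete intersection of degree $\binom ni$. The trace of $1$ along it is $\binom ni$, because this trace is a locally constant function and the map is generically \'etale. Let $W_i\to\Aff^1$ be its pull-back, the scheme of subdivisors of degree $i$ of $Z$. Summing the points of a subdivisor in $G$ gives $w_i\in G(W_i)$. Put
\[
\lambda:=\sum_{i=0}^n(-1)^i\Tr_{W_i/\Aff^1}\langle w_i\rangle\in H_0(G/\Aff^1_K).
\]
By homotopy invariance the values $\lambda(0)$ and $\lambda(1)$ agree.

The fibre of $W_i$ at $0$ is a nilpotent thickening of the rational point $ib$. On it $\langle w_i\rangle$ therefore equals the constant class $\langle x\rangle^i$, whose trace is $\binom ni\langle x\rangle^i$. Thus $\lambda(0)=(1-\langle x\rangle)^n$. The fibre of $W_i$ at $1$ is $W_i'\sqcup W'_{i-1}$, where $W'_i$ is the scheme of subdivisors of degree $i$ of $Z'$. As $a$ maps to $0$, each $W'_i$ contributes the same class twice, with opposite signs. Thus $\lambda(1)=0$.

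\emph{Setting} (II). We may assume that $T$ is affine and $G_T$ projective. Consider the disjoint sections $a=(0,0)$ and $b=(x,1)$ of $G_T\times\PP^1$. Over the given closed point choose a hypersurface section by Bertini's theorem. If its degree is large, it lifts by Serre vanishing to a hypersurface section containing $a$ and $b$. After shrinking $T$ the lift is smooth with geometrically connected fibres. Repeating this, we get a smooth projective curve $C/T$ of some genus $g$ and a map $C\to G_T$ with $a\mapsto0$ and $b\mapsto x$. It induces a homomorphism from the Jacobian of $C$ to $G_T$ which sends $\cO(b-a)$ to $x$. So it suffices to treat the point $\cO(b-a)$ of the Jacobian, and we may assume $g\ge1$.

The curves of genus $g$ with two disjoint sections $a,b$ and a basis of $H^0(\cO((2g+1)a))$ are parametrized by a smooth $\ZZ$-scheme $T_0$. Locally our curve is pulled back from $T_0$. We are thus reduced to a point $x$ of the universal Jacobian $J/T_0$. By Proposition \ref{prop:trace}(3) we have $H_0(J/T_0)=H^{2g}(J,\Zl(g))$, and $\langle ix\rangle$ is the cycle class of the section $ix$. As $J$ is smooth over $\ZZ$, this group and these classes are the same in both settings. So the relation $\sum_i(-1)^i\binom ni\langle ix\rangle=0$, proved for some $n$ in setting (I), holds in setting (II).
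\end{proof}

\begin{remark}\label{rem:Gm}
With the categories of setting (II) the proposition fails for $\Gm$ over a finite field $K$ of characteristic $p$. The coordinate function, as a class in Hodge cohomology, gives a ring homomorphism $H_0(\Gm/K)\to K$ with $\langle x\rangle\mapsto x$.
\end{remark}

\subsection{The action of multiplication}
Write $M:=M_S(G)$ and $[m]_*:=M_S([m])\in\End(M)$.

\begin{corollary}\label{cor:poly}
There is $n\ge1$ such that $F(X):=\prod_{i=1}^{n-1}(X-q^i)$ satisfies $F([q]_*)=F(1)\,[0]_*$. In particular $([q]_*-1)F([q]_*)=0$.
\end{corollary}
\begin{proof}
By adjunction $H_0(G/G)=\End(M)$ as groups, and $\langle\id_G\rangle^m$ corresponds to $[m]_*$. Let $u_i\in\End(M)$ correspond to $(\langle\id_G\rangle-1)^i$, and choose $n$ with $u_i=0$ for $i\ge n$. Then
\[
[m]_*=[0]_*+\sum_{i=1}^{n-1}\binom miu_i\qquad(m\ge0).
\]
Write $F=\sum_la_lX^l$. In $F([q]_*)=\sum_la_l[q^l]_*$ the coefficient of $u_i$ is the integer $\sum_la_l\binom{q^l}{i}$. For $1\le i<n$ it is a rational linear combination of $F(q),\dots,F(q^i)$, hence zero.
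\end{proof}

\section{The logarithm}
\subsection{Kummer complexes}
We repeat the construction of \cite{HK} without tensoring with $\QQ$. For an $S$-scheme $X$ let $\underline G$ be the presheaf $Y\mapsto G(Y)\otimes\Zl$ on smooth $X$-schemes. Its formation commutes with derived pull-back, because it has a functorial resolution by finite sums of the presheaves $\Zl[G^i]$ \cite[Theorem 4.5]{Sc}.

\begin{definition}
Put $\sH:=\underline G[-1]$. For $x\in G(X)$ let $V(x)$ be the complex $\Zl\to\underline G$, $1\mapsto x$, in degrees $0$ and $1$. The \emph{logarithm} is
\[
\Log k:=\Gamma_k(V(\id_G))\in\DD(G).
\]
\end{definition}
Thus $x^*\Log k=\Gamma_k(V(x))$. The triangle $\sH\to V(x)\xrightarrow{\epsilon}\Zl$ gives a filtration of $\Log k$ with graded pieces $\pi^*\Gamma_j(\sH)$ and an augmentation $\epsilon:\Log k\to\Log0=\Zl$.

For $m\in\ZZ$ let $m_\#:V(x)\to V(mx)$ be the identity on $\Zl$ and multiplication by $m$ on $\underline G$. We obtain maps
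\[
m_\#:\Log k\to[m]^*\Log k,
\]
which are multiplicative in $m$, respect the filtration and act by $m^j$ on $\pi^*\Gamma_j(\sH)$.

If $x$ is killed by $c$, its image in $\underline G$ is zero, so $V(x)=\Zl\oplus\sH$. The inclusion and the projection give
\[
\one:\Zl\to x^*\Log k,\qquad\pr_k:x^*\Log k\to\Gamma_k(\sH),
\]
and $m_\#\circ\one=\one$.

\subsection{The logarithm modulo $p^r$}
We compute $V(y)/p^r$ with the complex $\ZZ\xrightarrow{p^r}\ZZ$. In degrees $0$ and $1$ it is
\[
\Zl\oplus\underline G\to\underline G,\qquad(n,g)\mapsto ny-p^rg.
\]
For $x\in G(X)$ the cocycle $(1,x)$ defines a map
\[
\sigma_r(x):\ZZ/p^r\to V(p^rx)/p^r.
\]
If $p^rx=0$, its second component is the \emph{tautological section} $\tau_r(x):\ZZ/p^r\to\sH/p^r$. From the formulas one reads off
\begin{equation}\label{eq:sigma}
m_\#\circ\sigma_r(x)=\sigma_r(mx),\qquad\sigma_{r+1}(x)\equiv\sigma_r(px)\bmod p^r.
\end{equation}
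For $x=\id_G$ we get $\sigma_r^{[k]}:\ZZ/p^r\to[p^r]^*\Log k/p^r$.

\begin{proposition}[Factorization]\label{prop:factor}
One has $(p^r)_\#=\sigma_r^{[k]}\circ\epsilon$ as maps $\Log k/p^r\to[p^r]^*\Log k/p^r$.
\end{proposition}
\begin{proof}
Consider the two chain maps $V(x)\to V(p^rx)/p^r$ given by $(p^r)_\#$ and by $\sigma_r(x)\circ\epsilon$. Their difference is $1\mapsto(0,-x)$ in degree $0$ and $g\mapsto p^rg$ in degree $1$. It is the boundary of the homotopy $\underline G\to\Zl\oplus\underline G$, $g\mapsto(0,-g)$. So the corresponding $\ZZ/p^r$-linear maps $V(x)/p^r\to V(p^rx)/p^r$ agree in the derived category. Now apply $\Gamma_k$ over $\ZZ/p^r$.
\end{proof}

\subsection{The trace operator}
For a power $m$ of $p$ let $T_m$ be the operator which Lemma \ref{lem:push} attaches to
\[
[m]_!\Log k\xrightarrow{m_\#}[m]_![m]^*\Log k\xrightarrow{\Tr}\Log k.
\]
One has $T_mT_{m'}=T_{mm'}$. As $\alpha\circ[q]=\alpha$, the operator $T_q$ is an endomorphism of the sequence \eqref{eq:loc} for $(D,\Log k)$. The augmentation and Proposition \ref{prop:trace}(3) give a map
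\[
\deg:\pi_!\Log k(d)[2d]\to M\to\Zl.
\]
The next result takes the place of the vanishing of cohomology in \cite{Ki}.

\begin{proposition}\label{prop:weights}
For each $k$ there is $Q\in\ZZ[X]$ with $Q(1)\equiv1\bmod p$ such that $Q(T_q)$ kills the kernel of
$\deg:H^{i}(S,\pi_!\Log k(d))\to H^{i-2d}(S,\Zl)$ for all $i$.
\end{proposition}
\begin{proof}
The operator $T_q$ respects the filtration of $\pi_!\Log k(d)[2d]$. By Proposition \ref{prop:trace}(3) the graded pieces are $M\otimes\Gamma_j(\sH)$, and $T_q$ acts on them by $q^j[q]_*\otimes\id$. Take $n$ and $F$ as in Corollary \ref{cor:poly}. For $j\ge1$ the $j$-th piece is killed by $Q_j(T_q)$, where $Q_j:=\prod_{i=0}^{n-1}(X-q^{i+j})$. On the piece for $j=0$ the operator $F(T_q)$ factors through $M\to\Zl$. So $Q:=FQ_1\cdots Q_k$ kills the kernel of $\deg$. It is monic and all its roots are divisible by $p$.
\end{proof}

\section{The polylogarithm and Eisenstein classes}\label{sec:pol}
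\subsection{Construction of the polylogarithm}
The function $\alpha$ defines a section $\alpha\one\in H^0(D,\iota^*\Log k)$.

\begin{proposition}\label{prop:pol}
There is a unique class ${}_\alpha\pol^k\in\Pol(D,\Log k)$ which is fixed by $T_q$ and has residue $\cl(\alpha\one)$. It is compatible with base change in $S$, and
\[
\epsilon({}_\alpha\pol^k)={}_\alpha\pol^0,\qquad T_{p^r}({}_{\alpha_r}\pol^k)={}_\alpha\pol^k.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:push}(1) we have $T_{p^r}\cl(\alpha_r\one)=\cl(\alpha\one)$. In particular $\cl(\alpha\one)$ is fixed by $T_q$. The degree of its image in $H^{2d}(S,\pi_!\Log k(d))$ is the trace of $\alpha$ along $D\to S$, which is zero. By Proposition \ref{prop:weights} this image is killed by $Q(T_q)$, hence by the unit $Q(1)$. So there is $z$ with $\res(z)=\cl(\alpha\one)$.

As $H^{-1}(S,\Zl)=0$, the operator $Q(T_q)$ kills the first group of \eqref{eq:loc}, and hence the kernel of $\res$. This kernel contains $(T_q-1)z$. Therefore $Q(1)^{-1}Q(T_q)z$ is fixed by $T_q$ and has the required residue. The difference of two such classes is killed by $Q(1)$, which proves uniqueness. The remaining assertions follow from uniqueness, since base change, $\epsilon$ and $T_{p^r}$ commute with $T_q$ and respect the prescribed residues.
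\end{proof}
We write ${}_\alpha\theta:={}_\alpha\pol^0\in\Pol(D,\Zl)$. It is the analogue of Kato's theta function.

\subsection{Eisenstein classes}
\begin{definition}
The \emph{Eisenstein class} ${}_\alpha\Eis^k_N(t)\in H^{2d-1}(S,\Gamma_k(\sH)(d))$ is the image of $t^*{}_\alpha\pol^k$ under
\[
t^*\Log k\xrightarrow{N_\#}e^*\Log k\xrightarrow{\pr_k}\Gamma_k(\sH).
\]
\end{definition}
Rationally we identify $\Sym^k$ with $\Gamma_k$ by $v^k\mapsto k!\,v^{[k]}$, as in \cite{Ki}.

\begin{proposition}\label{prop:rational}
The classes ${}_\alpha\pol^k$ and ${}_\alpha\Eis^k_N(t)$ of setting (II) map to those of setting (I). The image of ${}_\alpha\Eis^k_N(t)$ in $H^{2d-1}_\mot(S,\Sym^k\sH_\QQ(d))$ is $N^k{}_\alpha\Eis^k_\mot(t)$.
\end{proposition}
\begin{proof}
The comparison map respects $\cl$ and $T_q$, so the first assertion follows from uniqueness. After tensoring with $\QQ$, the complex $V(x)$ is the Kummer motive of \cite{HK}, and $\Log k$ is the motivic logarithm. The motivic polylogarithm of \cite[\S5.2]{HK} has residue $\alpha$ and is functorial for homomorphisms of group schemes. Functoriality for $[q]$ says that it is fixed by $T_q$. The uniqueness argument above applies also with rational coefficients, so this class is the image of ${}_\alpha\pol^k$.

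By definition ${}_\alpha\Eis^k_\mot(t)$ is obtained by applying $t^*$, then $N_\#$, then the inverse of the automorphism $N_\#$ of $e^*\Log k\otimes\QQ$, and then $\pr_k$. Omitting the third map multiplies the result by $N^k$.
\end{proof}

\section{Interpolation of the Eisenstein classes}
\subsection{Iwasawa modules and the moment map}
Let $i_r:X_r=[p^r]^{-1}(t)\to G$ be the inclusion and $f_r:=\pi i_r$. We regard $i_r$ as a point $x_r\in G(X_r)$. Put
\[
\cL_r:=[p^r]_!\ZZ/p^r\in\DD(G),\qquad\text{so that}\qquad t^*\cL_r=f_{r!}\ZZ/p^r.
\]
The trace of $[p]$ and reduction modulo $p^r$ give transition maps $\cL_{r+1}\to\cL_r$.

\begin{definition}
We put $\Lambda(\sH\langle t\rangle):=(t^*\cL_r)_r$ and
\[
H^{i}(S,\Lambda(\sH\langle t\rangle)(n)):=\prolim_rH^i(S,f_{r!}\ZZ/p^r(n)).
\]
\end{definition}
If $p\nmid N$, then $[N]$ identifies $X_r$ with $G[p^r]$. If $[p]$ is flat, as it always is in setting (II), then $t^*\Tr_{[p^r]}=\Tr_{f_r}$. In setting (I) flatness can fail at fibres of characteristic $p$ with a unipotent part. There the trace on any object is the tensor product of that object with the trace on $\Zl$. So $t^*\Tr_{[p^r]}$ still defines a natural transformation $f_{r!}f_r^*\to\id$, which we denote by $\Tr_{f_r}$.

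The point $Nx_r$ is killed by $p^r$, so it has a tautological section.
\begin{definition}
The \emph{$k$-th moment map} $\mom^k_N$ is induced by the maps
\[
\mom^k_{N,r}:f_{r!}\ZZ/p^r\xrightarrow{\tau_r(Nx_r)^{[k]}}f_{r!}f_r^*\Gamma_k(\sH)/p^r\xrightarrow{\Tr_{f_r}}\Gamma_k(\sH)/p^r.
\]
\end{definition}
To see that these are compatible for varying $r$, and for later use, consider
\[
\comp^k_r:\cL_r\xrightarrow{\sigma_r^{[k]}}[p^r]_![p^r]^*\Log k/p^r\xrightarrow{\Tr}\Log k/p^r.
\]

\begin{lemma}\label{lem:mom}
One has $\mom^k_{N,r}=\pr_k\circ N_\#\circ t^*\comp^k_r$. The maps $\comp^k_r$ and $\mom^k_{N,r}$ commute with the transition maps.
\end{lemma}
\begin{proof}
By \eqref{eq:sigma} we have $\pr_k\circ N_\#\circ\sigma_r(x_r)^{[k]}=\pr_k\circ\sigma_r(Nx_r)^{[k]}=\tau_r(Nx_r)^{[k]}$. The formula follows from the naturality of $\Tr_{f_r}$. Again by \eqref{eq:sigma}, $\sigma_{r+1}^{[k]}$ reduces to $[p]^*\sigma_r^{[k]}$ modulo $p^r$. With the naturality and transitivity of traces this gives the second assertion.
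\end{proof}

\subsection{The Eisenstein--Iwasawa class}
As $t$ avoids $D$, the scheme $X_r$ avoids $D_r$. So we can form
\[
z_r:=i_r^*({}_{\alpha_r}\theta)\in H^{2d-1}(S,f_{r!}\Zl(d)).
\]
By Proposition \ref{prop:pol} we have $T_p({}_{\alpha_{r+1}}\theta)={}_{\alpha_r}\theta$. By Lemma \ref{lem:push}(2) the $z_r$ are therefore compatible under the traces.

\begin{definition}
The \emph{motivic Eisenstein--Iwasawa class} is
\[
{}_\alpha\EI(t):=(z_r\bmod p^r)_r\in H^{2d-1}(S,\Lambda(\sH\langle t\rangle)(d)).
\]
\end{definition}
Let $\Theta_r\in\Pol(D,\cL_r)$ be the image of ${}_{\alpha_r}\theta$ under the map which Lemma \ref{lem:push} attaches to the reduction $[p^r]_!\Zl\to\cL_r$. The $\Theta_r$ form a compatible system, and $t^*\Theta_r=z_r\bmod p^r$.

\begin{proposition}\label{prop:etale}
Suppose that $p$ is invertible on $S$ and that $t$ avoids $G[c]$. Then the \'etale realization takes ${}_\alpha\EI(t)$ to the class of the same name in \cite{Ki}, and $\mom^k_N$ to the map $\mom^k\circ[N]_\#$ defined there.
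\end{proposition}
\begin{proof}
By Proposition \ref{prop:rational} we may work in setting (I). As $[p^r]$ is \'etale and surjective, the sheafification of $\sH/p^r$ is $G[p^r]$, and $\tau_r(x)$ becomes the section $x$. This sheaf is flat over $\ZZ/p^r$, so $\Gamma_k(\sH)$ realizes to its usual divided power. The realization of $\cL_r$ is the $r$-th layer of the integral logarithm sheaf of \cite{Ki}. The two definitions of the moment map now coincide.

\'Etale cohomology groups of constructible sheaves on $S$ are finite, so continuous cohomology is the inverse limit over $r$. The integral polylogarithm of \cite[\S5.3]{Ki} is characterized by its residue. At a point $y$ of $G[c]$ and at level $r$, this residue is $\alpha(y)$ times the delta measure at the unique $c$-torsion point of $[p^r]^{-1}(y)$. By Lemma \ref{lem:push}(1) the realization of $\Theta_r$ has the same residue. So $(\Theta_r)_r$ realizes to that polylogarithm, and we apply $t^*$.
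\end{proof}

\subsection{The interpolation theorem}
\begin{theorem}[Interpolation of motivic Eisenstein classes]\label{thm:main}
In both settings and for all $k,r\ge0$ one has
\[
\comp^k_r(\Theta_r)={}_\alpha\pol^k\bmod p^r\qquad\text{in }\Pol(D,\Log k/p^r).
\]
Consequently
\[
\mom^k_N({}_\alpha\EI(t))=\bigl({}_\alpha\Eis^k_N(t)\bmod p^r\bigr)_r.
\]
\end{theorem}
\begin{proof}
By Proposition \ref{prop:factor}, the morphism $[p^r]_!\Log k\to\Log k$ which defines $T_{p^r}$ reduces modulo $p^r$ to $\comp^k_r\circ[p^r]_!\epsilon$. Using both identities of Proposition \ref{prop:pol} we get, modulo $p^r$,
\[
{}_\alpha\pol^k=T_{p^r}({}_{\alpha_r}\pol^k)=(\comp^k_r)_*({}_{\alpha_r}\theta)=\comp^k_r(\Theta_r).
\]
Now apply $\pr_k\circ N_\#\circ t^*$. The left hand side becomes ${}_\alpha\Eis^k_N(t)$. By Lemma \ref{lem:mom} the right hand side becomes $\mom^k_{N,r}(z_r)$.
\end{proof}

\begin{remark}
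Together with Propositions \ref{prop:rational} and \ref{prop:etale} this gives the main theorem of \cite{Ki}. The functions $\alpha$ allowed there are $\ZZ_p$-linear combinations of ours, and the more general bases are reached by pull-back.
\end{remark}

\subsection{Abelian schemes and syntomic cohomology}
We work in setting (II), with $G=A$. Let $\sP$ be the Poincar\'e bundle on $A\times_SA^\vee$. The complement of its zero section is an extension of $A$ by $\Gm$ over $A^\vee$, exact for the Zariski topology. With the first Chern class it gives a map $\beta:\sH\to\Zl(1)[1]$ in $\DD(A^\vee)$. On $(A^\vee)^k$ we compose $\Gamma_k(\sH)\to\sH^{\otimes k}$ with the product of the $k$ pull-backs of $\beta$ and obtain
\[
\beta_k:H^{2d-1}(S,\Gamma_k(\sH)(d))\to H^{2d-1+k}((A^\vee)^k,\Zl(d+k)).
\]
For $S$ smooth over $\ZZ$ the target is the usual motivic cohomology of the Kuga--Sato scheme, localized at $p$. Put
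\[
\kappa:=\beta\circ\tau_r(Nx_r)\in H^1(X_r\times_SA^\vee,\ZZ/p^r(1)).
\]
Up to sign this is the Kummer class of the line bundle $(Nx_r\times\id)^*\sP$ with the canonical trivialization of its $p^r$-th power. Let $\kappa_1,\dots,\kappa_k$ be its pull-backs to $X_r\times_S(A^\vee)^k$.

\begin{corollary}\label{cor:syntomic}
For all $k,r\ge0$ one has
\[
\Tr_{f_r\times\id}(z_r\cup\kappa_1\cup\dots\cup\kappa_k)=\beta_k({}_\alpha\Eis^k_N(t))\quad\text{in }H^{2d-1+k}((A^\vee)^k,\ZZ/p^r(d+k)),
\]
and the same identity holds in syntomic cohomology. If $t$ avoids $A[c]$, the \'etale Eisenstein--Iwasawa class of Kings over $S[1/p]$ is the restriction of a trace compatible system in the syntomic cohomology of the finite flat $S$-schemes $X_r$.
\end{corollary}
\begin{proof}
Pull back Theorem \ref{thm:main} to $(A^\vee)^k$ and apply $\beta_k$. It sends $\tau_r(Nx_r)^{[k]}$ to $\kappa_1\cup\dots\cup\kappa_k$, and it commutes with the trace by naturality. The syntomic realization respects products and traces. The last assertion is Proposition \ref{prop:etale}.
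\end{proof}

\section{A reciprocity law}
In this section we work in setting (II) and assume that $p$ is nilpotent on $S$. Any $S$ is brought into this situation by reduction modulo a power of $p$. We write $\omega:=\Omega^d_{A/S}$.

\subsection{Eisenstein--Kronecker classes}
Let $A^\vee_n$ be the $n$-th infinitesimal neighbourhood of the unit section of $A^\vee$, and let $\sP^{(n)}$ be the direct image on $A$ of $\sP|_{A\times A^\vee_n}$. There are canonical isomorphisms
\begin{equation}\label{eq:biext}
([m]\times\id)^*\sP\isom(\id\times[m])^*\sP,
\end{equation}
transitive in $m$ and compatible with the rigidifications along both unit sections. As $[c]$ is an automorphism of $A_n^\vee$, the case $m=c$ trivializes $\sP$ on $A[c]\times A^\vee_n$. This gives a section $\one$ of $\sP^{(n)}|_{A[c]}$.

The pro-sheaves $(R^i\pi_*(\sP^{(n)}\otimes\omega))_n$ vanish for $i\ne d$ \cite[\S2]{KS}. So an element of
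\[
\prolim_nH^{d-1}(A\setminus D,\sP^{(n)}\otimes\omega)
\]
is determined by its residues in the groups $H^d_D(A,\sP^{(n)}\otimes\omega)$. The \emph{Eisenstein--Kronecker class} ${}_\alpha\EK$ of Kings and Sprang is the element whose residue is $\alpha\one$ times the fundamental class of $D$ in $H^d_D(A,\omega)$. If a group $\Gamma$ acts on $A/S$ and fixes $\alpha$, the same description defines a class ${}_\alpha\EK_\Gamma$ in equivariant cohomology.

Since $p$ is nilpotent, $A^\vee_n$ is killed by $p^r$ for large $r$. Then \eqref{eq:biext} trivializes $([p^r]\times\id)^*\sP$ on $A\times A^\vee_n$, and we get a section $s_r$ of $[p^r]^*\sP^{(n)}$. The compatibilities of \eqref{eq:biext} give
\begin{equation}\label{eq:s}
s_{r+1}=[p]^*s_r,\qquad s_r|_{A[c]}=[p^r]^*\one.
\end{equation}
Let $\psi:[p]_*\omega\to\omega$ be the trace of coherent duality, and put
\[
\rho_r:[p^r]_*\omega\xrightarrow{s_r}\sP^{(n)}\otimes[p^r]_*\omega\xrightarrow{\psi^r}\sP^{(n)}\otimes\omega.
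\]
By \eqref{eq:s} one has $\rho_{r+1}=\rho_r\circ[p^r]_*\psi$.

\subsection{The Coleman map}
The map from syntomic cohomology to the Hodge filtration of derived de Rham cohomology \cite{BL} gives a multiplicative realization
\[
H^i(Y,\Zl(n))\to H^{i-n}(Y,L\Lambda^nL_{Y/S})
\]
for $S$-schemes $Y$. Up to sign it respects first Chern classes. Hodge cohomology is thus an algebra in $\DD(S)$, and Proposition \ref{prop:trace} provides it with traces.

\begin{lemma}\label{lem:hodge}
In Hodge cohomology, $\cl(1)\in H^d_D(A,\omega)$ is $\varepsilon$ times the fundamental class of $D$, for a sign $\varepsilon$ depending only on $d$. The trace of $[p]$ in weight $d$ is $\psi$.
\end{lemma}
\begin{proof}
On the Zariski site of $A$ the two traces are maps of sheaves $\iota_*\cO_D\to\mathcal H^d_D(\omega)$ and $[p]_*\omega\to\omega$. They are $\cO_A$-linear by naturality. So the first is the fundamental class multiplied by a function on $D$. Locally $D\subset A$ is an \'etale pull-back of the origin in $\PP^d_S$, and we may compute the function there. The class of the origin in $H^d(\PP^d_S,\Omega^d)$ is $c_1(\cO(1))^d$, so the function is a universal sign. The same applies to the unit section in place of $D$.

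By duality $\Hom([p]_*\omega,\omega)=\cO(S)\cdot\psi$. Both $\psi$ and the trace of $[p]$ fix the class of the unit section, which is a basis of $R^d\pi_*\omega$. Hence they are equal.
\end{proof}

Suppose that $p^r\cO_S=0$. Then the differential of $[p^r]$ vanishes, so $\Omega^d_{X_r/S}=\omega|_{X_r}$. This is the top cohomology sheaf of $(L\Lambda^dL_{X_r/S})/p^r$. Projecting onto it we get
\[
\dlog:H^{2d-1}(X_r,\ZZ/p^r(d))\to H^{d-1}(X_r,\omega|_{X_r}).
\]
The trace of $X_{r+1}\to X_r$ induces a map on top cohomology sheaves. By Proposition \ref{prop:trace}(1) and Lemma \ref{lem:hodge} it is the quotient $\psi|_{X_r}$ of $\psi$. So $\dlog$ turns the transition maps into $\psi$.

\begin{definition}
For $s\ge0$ the \emph{Coleman map}
\[
\Col_s:H^{2d-1}(S,\Lambda(\sH\langle t\rangle)(d))\to\prolim_nH^{d-1}(X_s,(\sP^{(n)}\otimes\omega)|_{X_s})
\]
sends $(y_r)_r$ to the system with $n$-th component $\rho_r|_{X_s}(\dlog y_{r+s})$, for any sufficiently large $r$.
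\end{definition}
This is independent of $r$ because $\rho_{r+1}=\rho_r\circ[p^r]_*\psi$. By construction $\Col_s$ factors through syntomic cohomology.

\begin{theorem}[Reciprocity law]\label{thm:reciprocity}
For all $s\ge0$ one has
\[
\Col_s({}_\alpha\EI(t))=\varepsilon\cdot{}_{\alpha_s}\EK|_{X_s}.
\]
\end{theorem}
\begin{proof}
Let $\eta_r\in H^{d-1}(A\setminus D_r,\omega)$ be the Hodge realization of ${}_{\alpha_r}\theta$. By Proposition \ref{prop:pol} and Lemma \ref{lem:hodge} we have $\psi(\eta_{r+1})=\eta_r$, and the residue of $\eta_r$ is $\varepsilon\alpha_r$ times the fundamental class of $D_r$. Restrict $\eta_{r+s}$ to $[p^r]^{-1}(A\setminus D_s)$ and apply $\rho_r$. The resulting class
\[
\xi_n\in H^{d-1}(A\setminus D_s,\sP^{(n)}\otimes\omega)
\]
does not depend on the large integer $r$, so the $\xi_n$ are compatible for varying $n$. As $[p^r]:D_{r+s}\to D_s$ is an isomorphism, $\psi^r$ takes the fundamental class of $D_{r+s}$ to that of $D_s$. By \eqref{eq:s} the residue of $\xi_n$ is therefore $\varepsilon\alpha_s\one$ times the fundamental class. Hence $(\xi_n)_n=\varepsilon\cdot{}_{\alpha_s}\EK$. Finally $\dlog z_{r+s}=\eta_{r+s}|_{X_{r+s}}$, so $\xi_n|_{X_s}$ is the $n$-th component of $\Col_s({}_\alpha\EI(t))$.
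\end{proof}

Suppose that $p\nmid N$ and $p^s\equiv1\bmod cN$. Then $\alpha_s=\alpha$ and $X_s=t+A[p^s]$. For large such $s$, this scheme contains any given infinitesimal neighbourhood of $t$. So ${}_\alpha\EI(t)$ determines the expansion of ${}_\alpha\EK$ along $t$ to all orders, in the directions of both $A$ and $A^\vee$.

\begin{remark}
Setting (I) does not suffice for this. Let $A$ be a supersingular elliptic curve over a finite field $K$ of characteristic $p$, let $p\nmid N$ and $\alpha\not\equiv0\bmod p$. The reduced scheme of $X_r$ is $\Spec K$, so in setting (I) we have $H^1(X_r,\ZZ/p^r(1))=K^\times/p^r=0$. On the other hand, the component $n=0$ of ${}_\alpha\EK$ is a differential form with non-zero residues, so its expansion at $t$ is not zero. By the theorem ${}_\alpha\EI(t)$ is non-zero in setting (II) and in syntomic cohomology.
\end{remark}

\subsection{Equivariant classes}
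For $d>1$ the applications in \cite{KS} need equivariant cohomology. As singular bases are allowed, we can reduce this to the case already treated.

Let $\Gamma\isom\ZZ^m$ act on $A$ by automorphisms over $S$, fixing $\alpha$ and $t$. Let $\Pi$ be the product of $m$ infinite chains of projective lines over $\ZZ$, the $i$-th generator of $\Gamma$ shifting the $i$-th chain by two steps. Then $\Pi\to\Pi/\Gamma$ is a Zariski locally trivial covering of a product of N\'eron polygons. For a $\Gamma$-stable subscheme $Y\subset A$ put $Y':=(Y\times\Pi)/\Gamma$. Then $A'$ is a locally projective abelian scheme over $S':=S\times\Pi/\Gamma$, and $\alpha$ and $t$ descend to it.

\begin{corollary}\label{cor:equivariant}
The Coleman map $\Col_s$ of $A'/S'$ takes values in the equivariant cohomology
\[
\prolim_nH^{d-1}(X_s,\Gamma;(\sP^{(n)}\otimes\omega)|_{X_s}),
\]
and sends the Eisenstein--Iwasawa class of $A'/S'$ to $\varepsilon\cdot{}_{\alpha_s}\EK_\Gamma|_{X_s}$.
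\end{corollary}
\begin{proof}
A chain of projective lines has the coherent cohomology of a point, with coefficients in any module. So for an equivariant coherent sheaf $\sF$ on $Y$, with descent $\sF'$ to $Y'$, one has $H^i(Y',\sF')=H^i(Y,\Gamma;\sF)$, and likewise with supports. Under this identification the Eisenstein--Kronecker class of $A'$ and ${}_{\alpha_s}\EK_\Gamma$ have the same residue, hence agree. Now apply Theorem \ref{thm:reciprocity} to $A'/S'$.
\end{proof}

\begin{remark}
For an abelian scheme with complex multiplication and a group $\Gamma$ of units, the $p$-adic theta function of \cite[\S5]{KS} is constructed from the restriction of ${}_\alpha\EK_\Gamma$ to the formal completion along $t$. For torsion-free $\Gamma$ and $p\nmid N$, the corollary recovers this restriction modulo every power of $p$ from the motivic Eisenstein--Iwasawa class.
\end{remark}

\end{document}
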